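\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Rob}{\mathcal R}
\newcommand{\Stab}{\mathcal S}
\newcommand{\Codes}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title[Maximal magic]{Maximal Magic and the Moments of Stabilizer States}
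\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81P45; Secondary 11B30, 52A21, 94B05}
\keywords{Stabilizer state, robustness of magic, stabilizer extent, Clifford group, self-dual code, Gowers norm, state design}

\begin{document}

\begin{abstract}
The robustness of magic of a quantum state is the least $\ell_1$ norm of its coefficients in an expansion over stabilizer states.  Let $\Rob_n$ be its largest value on $n$ qudits of prime dimension $p$.  For qubits, Liu and Winter placed $\Rob_n$ between constant multiples of $2^n/n^2$ and $2^n$, which left open whether $n$ qubits can carry $n-O(1)$ bits of magic.  We show that they cannot.  For every prime $p$,
\[
 \Rob_n\le C_0p^3\,\frac{p^n}{n},
\]
with an absolute constant $C_0$.  Hence every pure state has squared overlap at least $c_pn/p^n$ with some stabilizer state, and the maximal magic is $n-\Theta(\log n)$.  The proof expands the moments of stabilizer states over self-dual codes.  The contribution of a code decays exponentially in a combinatorial parameter, and codes for which this parameter is small are few.  The same estimates show that the Clifford orbit of any state of stabilizer R\'enyi entropy $M$ is an approximate $k$-design for $k$ up to order $M$, improving the order $\sqrt M$ obtained by Bittel and Leone.
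\end{abstract}

\maketitle

\begingroup
\small
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction and main results}\label{sec:introduction}

Let $p$ be a prime and $n$ a positive integer, and put
\[
 V:=\F_p^n,\qquad d:=p^n,\qquad \omega:=e^{2\pi i/p}.
\]
The Hilbert space of $n$ qudits is $H:=\C^V$, with
$\langle f,g\rangle=\sum_x\overline{f(x)}g(x)$ and standard basis $(\delta_x)_{x\in V}$.  The Weyl operators are
\[
 (W_{a,b}f)(x):=\omega^{b\cdot x}f(x+a)\qquad(a,b\in V).
\]
A unitary is \emph{Clifford} if it conjugates every Weyl operator to a scalar multiple of a Weyl operator.  The images of $\delta_0$ under Clifford unitaries are the \emph{stabilizer states}.  They are finitely many up to phase, and $\Stab$ denotes a set of representatives.

Measures of magic quantify the cost of writing a state in terms of $\Stab$, and they govern the running time of several classical simulations of quantum circuits.  For a unit vector $\psi$, the \emph{stabilizer fidelity} and the \emph{stabilizer extent} \cite{BravyiEtAl} are
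\[
 F(\psi):=\max_{s\in\Stab}|\langle s,\psi\rangle|^2,
 \qquad
 \xi(\psi):=\min\Bigl\{\Bigl(\sum_{s\in\Stab}|c_s|\Bigr)^2:\psi=\sum_{s\in\Stab}c_ss\Bigr\}.
\]
Write $uv^*$ for the operator $f\mapsto\langle v,f\rangle u$.  The \emph{robustness of magic} \cite{HowardCampbell} of a Hermitian operator $A$ is
\[
 \Rob(A):=\min\Bigl\{\sum_{s\in\Stab}|x_s|:A=\sum_{s\in\Stab}x_s\,ss^*,\ x_s\in\mathbb R\Bigr\}.
\]
The maximal magic problem asks for the growth of
\[
 \Xi_n:=\max_{\|\psi\|_2=1}\xi(\psi),
 \qquad
 \Rob_n:=\max_{\rho\ge0,\ \tr\rho=1}\Rob(\rho).
\]
By Lemma~\ref{lem:duality} below, $\Xi_n$ is also the reciprocal of the smallest stabilizer fidelity.

Liu and Winter studied this problem for qubits.  Their results \cite[Theorems~1--4]{LiuWinter} give
\begin{equation}\label{eq:liu-winter}
 c\,\frac{2^n}{n^2}\le\Xi_n\le2^n,
 \qquad
 \Rob_n\le\sqrt{2^n(2^n+1)}
 \qquad(p=2).
\end{equation}
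The lower bound comes from random states; see also \cite[Claim~2]{BravyiEtAl}.  The upper bounds use little of the set $\Stab$.  The first follows by expanding $\psi$ in one orthonormal basis, and the second holds for any projective $2$-design.  These estimates do not decide whether the deficits $n-\log_2\Xi_n$ and $n-\log_2\Rob_n$ stay bounded.  For the states $2^{-n/2}(-1)^f$, with $f$ a Boolean function, the fidelity is tied to the second-order nonlinearity of $f$ \cite{LiuWinter}.  In that setting Carlet and Mesnager \cite{CarletMesnager} gained a constant factor from moments of bounded order.

Theorem~A gains a factor of order $n$ in both upper bounds, for all states and all primes.

\begin{maintheorem}[The maximal magic]\label{thm:main}
There is an absolute constant $C_0>0$ such that, for every prime $p$ and every $n\ge1$,
\begin{equation}\label{eq:main}
 \frac{p^n}{6n^2\log p}\le\Xi_n\le\Rob_n\le C_0p^3\,\frac{p^n}{n}.
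\end{equation}
In particular, every unit vector $\psi\in H$ satisfies
\begin{equation}\label{eq:main-fidelity}
 F(\psi)\ge\frac1{C_0p^3}\,\frac n{p^n}.
\end{equation}
Consequently, for fixed $p$ and $n\to\infty$,
\begin{equation}\label{eq:main-log}
 \log_p\Xi_n=n-\Theta(\log n),
 \qquad
 \log_p\Rob_n=n-\Theta(\log n).
\end{equation}
\end{maintheorem}

The new assertion in \eqref{eq:main} is the last inequality.  The asymptotic formula \eqref{eq:main-log} extends to every magic measure that is consistent in the sense of \cite{LiuWinter}, since such a measure is at least $-\log F$ on pure states and at most $\log\Rob$.  Thus the deficit has logarithmic order.  We do not determine its leading constant: the two sides of \eqref{eq:main} still differ by a factor of order $n$.

The proof rests on moment estimates in terms of the \emph{stabilizer purity}
\begin{equation}\label{eq:purity}
 P(\psi):=\frac1d\sum_{a,b\in V}|\chi_\psi(a,b)|^4,
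 \qquad
 \chi_\psi(a,b):=\langle\psi,W_{a,b}\psi\rangle.
\end{equation}
The number $M_2(\psi):=-\log_pP(\psi)$ is the stabilizer R\'enyi entropy of Leone, Oliviero and Hamma \cite{LeoneOlivieroHamma}.  These estimates also apply to Clifford orbits.  Define
\[
 \Phi_k(\psi):=\E_C\,\bigl(C\psi\psi^*C^*\bigr)^{\otimes k},
\]
where $C$ is uniform on the Clifford group modulo phases.  Let $\Phi_k^{\mathrm{Haar}}$ be the corresponding average over the whole unitary group.  For qubits, Bittel and Leone \cite{BittelLeone} proved that the two averages are $\varepsilon$-close in trace norm once $M_2(\psi)$ exceeds a constant multiple of $k^2+\log(1/\varepsilon)$.  We replace $k^2$ by $k$.

\begin{maintheorem}[Clifford orbits as designs]\label{thm:design}
For every prime $p$, all $n,k\ge1$ and every unit vector $\psi\in H$,
\begin{equation}\label{eq:design}
 \bigl\|\Phi_k(\psi)-\Phi_k^{\mathrm{Haar}}\bigr\|_1\le4p^{7k}P(\psi)^{1/4}.
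\end{equation}
In particular, the left-hand side is at most $\varepsilon$ whenever
$M_2(\psi)\ge28k+4\log_p(4/\varepsilon)$.
\end{maintheorem}

Designs produced by particular circuits with few non-Clifford gates have been studied extensively; see \cite{HaferkampEtAl,OptimalDesigns,ZhangEtAl}.  In Theorem~B nothing is assumed about the state beyond its entropy.

Combined with the sparsification argument of \cite{BravyiEtAl}, Theorem~A shows that $o(p^n)$ stabilizer states suffice to approximate any state to fixed accuracy.

\begin{corollary}[Sparse approximation of arbitrary states]\label{cor:sparse}
For every $\varepsilon>0$, each unit vector of $H$ lies within distance $\varepsilon$ of a linear combination of at most
\[
 \left\lceil\frac{C_0p^3}{\varepsilon^2}\,\frac{p^n}{n}\right\rceil
\]
stabilizer states.
\end{corollary}

To prove the upper bound in Theorem~A, we weight each stabilizer state by a power of its overlap with $\psi$ and consider
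\[
 \E_{s\in\Stab}\,|\langle s,\psi\rangle|^{2t}\,ss^*.
\]
If $s$ were uniform on the unit sphere, this operator would be proportional to $\Id+t\psi\psi^*$.  Solving for $\psi\psi^*$ would then give an expansion of cost $O(d/t)$.  For stabilizer states, a formula of Gross, Nezami and Walter adds error terms indexed by self-dual codes of length $2t+2$.  We assign a level $r$ to each code.  A code of level $r$ contributes at most $P(\psi)^{r/4}$, and there are at most $t!\,p^{O(rt)}$ such codes.  We may therefore take $t$ proportional to $M_2(\psi)$.  Finally, the polynomial inverse theorem for the Gowers $U^3$ norm splits an arbitrary state into a part with a short stabilizer expansion and a part whose entropy is proportional to $n$.

Theorem~B follows from the same two estimates on codes and a bound for a Gram matrix.

\section{Proof of the lower bound in Theorem~A}\label{sec:lower}

The material in this section is known for qubits \cite{BravyiEtAl,LiuWinter}.  We include the short arguments, which work for every prime.

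\begin{lemma}\label{lem:duality}
One has
\[
 \Xi_n=\max_{\|\psi\|_2=1}\frac1{F(\psi)}\le\Rob_n.
\]
\end{lemma}

\begin{proof}
The norm $\xi^{1/2}$ on $H$ is dual to the norm $w\mapsto\max_s|\langle s,w\rangle|$.  Hence
\[
 \xi(\psi)=\max_{\|w\|_2=1}\frac{|\langle w,\psi\rangle|^2}{F(w)},
\]
and maximizing over $\psi$ gives the equality.  If $\psi\psi^*=\sum_sx_s\,ss^*$, then
\[
 1=\sum_sx_s|\langle s,\psi\rangle|^2\le F(\psi)\sum_s|x_s|,
\]
which gives the inequality.
\end{proof}

\begin{proposition}\label{prop:lower}
For every prime $p$ and every $n\ge1$,
\[
 \Xi_n\ge\frac{d}{6n^2\log p}.
\]
\end{proposition}

\begin{proof}
The number of stabilizer states is
\[
 |\Stab|=p^n\prod_{j=1}^n(p^j+1)\le p^{n(n+5)/2}\le p^{3n^2};
\]
see \cite{AaronsonGottesman,Gross}.  Put $\lambda:=6n^2(\log p)/d$.  Since $\Xi_n\ge1$, we may assume $\lambda<1$.  If $\psi$ is uniform on the unit sphere and $s$ is fixed, the event $|\langle s,\psi\rangle|^2>\lambda$ has probability
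\[
 (1-\lambda)^{d-1}<e^{-\lambda d/2}=p^{-3n^2}.
\]
By the union bound, some $\psi$ has $F(\psi)\le\lambda$.  Now apply Lemma~\ref{lem:duality}.
\end{proof}

\section{Stabilizer moments and self-dual codes}\label{sec:codes}

For operators, $\|\cdot\|_2$ denotes the Hilbert--Schmidt norm.  The Weyl operators form an orthogonal basis, so
\begin{equation}\label{eq:weyl-parseval}
 \|A\|_2^2=\frac1d\sum_{a,b\in V}|\tr(AW_{a,b})|^2.
\end{equation}
For a unit vector $\psi$ we have $|\chi_\psi|\le1$, $\chi_\psi(0,0)=1$ and
$|\chi_{\overline\psi}(a,b)|=|\chi_\psi(a,-b)|$.  Together with \eqref{eq:weyl-parseval}, this gives
\begin{equation}\label{eq:purity-range}
 \frac1d\le P(\psi)=P(\overline\psi)\le1.
\end{equation}

Fix $m\ge1$.  Let $e_1,\ldots,e_{2m}$ be the standard basis of $\F_p^{2m}$ and let $\mathbf1$ be their sum.  Give the coordinates the signs $\sigma_i=1$ for $i\le m$ and $\sigma_i=-1$ for $i>m$, and set
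\[
 q(z):=\sum_{i=1}^{2m}\sigma_iz_i^2.
\]
This form is read modulo $p$ if $p$ is odd, and modulo $4$ if $p=2$.  Let $\Codes_m$ be the set of subspaces $T\subset\F_p^{2m}$ such that
\[
 \dim T=m,\qquad \mathbf1\in T,\qquad q|_T=0.
\]
These are the stochastic Lagrangian subspaces of \cite{GrossNezamiWalter}; we call them \emph{codes}.  By polarization and a dimension count, $T=T^\perp$ for the bilinear form $\sum_i\sigma_iz_iz_i'$ over $\F_p$.

Let $T_V\subset V^{2m}$ consist of the tuples all of whose $n$ coordinate slices belong to $T$.  Define an operator on $H^{\otimes m}=\C^{V^m}$ and a constant by
\[
 \Gamma_T:=\sum_{(x,y)\in T_V}\delta_x\delta_y^*
 \quad(x,y\in V^m),
 \qquad
 Z_m:=d\prod_{j=0}^{m-2}(d+p^j).
\]
A \emph{permutation code} is the span of the vectors $e_i+e_j$ over a perfect matching between the positive and the negative coordinates.  There are $m!$ of them, and the corresponding operators permute the tensor factors.

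We use the following results of Gross, Nezami and Walter \cite[Theorems~5.3 and~4.3]{GrossNezamiWalter}.

\begin{theorem}\label{thm:gnw}
Let $m\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $s$ is uniform on $\Stab$, then
\begin{equation}\label{eq:gnw}
 Z_m\,\E_s\,(ss^*)^{\otimes m}=\sum_{T\in\Codes_m}\Gamma_T.
\end{equation}
\item If $n\ge m-1$, the operators $\Gamma_T$, $T\in\Codes_m$, form a basis of the space of operators that commute with $C^{\otimes m}$ for every Clifford unitary $C$.
\end{enumerate}
\end{theorem}

An \emph{information set} of $T$ is a set $I$ of $m$ coordinates for which the projection $T\to\F_p^I$ is bijective.  For any set $I$ of coordinates, let $D_I$ be the diagonal matrix with entries $\sigma_i$, $i\in I$.

\begin{lemma}\label{lem:systematic}
Let $I$ be an information set of $T\in\Codes_m$ and let $K$ be its complement.  There is an invertible matrix $M\in\F_p^{I\times K}$ such that
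\begin{equation}\label{eq:systematic}
 T=\{z:z_I=Mz_K\},
 \qquad
 M^{-1}=-D_KM^{\mathsf T}D_I.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $z\in T$ vanishes on $K$.  Then $\sum_{i\in I}\sigma_iz_iz_i'=0$ for every $z'\in T$.  Since $z_I'$ is arbitrary, $z=0$.  Thus $K$ is also an information set, and this yields an invertible $M$ with $T=\{z_I=Mz_K\}$.  The relation $T\subset T^\perp$ now reads $M^{\mathsf T}D_IM+D_K=0$, which is the formula for $M^{-1}$.
\end{proof}

We shall need both the full contraction of $\Gamma_T$ with copies of a state and the contraction that leaves the last tensor factor free.  To treat them together, let $E$ denote either the empty set or, when $m\ge2$, the set $\{m,2m\}$.  Put
\[
 \Codes_m^E:=\{T\in\Codes_m:\text{some information set of $T$ contains $E$}\}.
\]
Thus $\Codes_m^\varnothing=\Codes_m$.  The codes omitted in the second case act trivially on the last factor.

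\begin{lemma}\label{lem:closed}
Let $m\ge2$ and $E=\{m,2m\}$.  There is a bijection $T\mapsto T'$ from $\Codes_m\setminus\Codes_m^E$ onto $\Codes_{m-1}$ such that $\Gamma_T=\Gamma_{T'}\otimes\Id$.
\end{lemma}

\begin{proof}
The coordinate functionals span the dual of $T$.  Hence $T\notin\Codes_m^E$ exactly when $z_m$ and $z_{2m}$ are linearly dependent on $T$.  Because $\mathbf1\in T$, the only possible relation is $z_m=z_{2m}$.  It says that $e_m+e_{2m}\in T^\perp=T$.  Therefore
\[
 T=T'\oplus\F_p(e_m+e_{2m}),
\]
where $T'$ consists of the vectors of $T$ vanishing on $E$.  After the coordinates in $E$ are deleted, $T'$ belongs to $\Codes_{m-1}$.  Conversely, this formula turns each $T'\in\Codes_{m-1}$ into a code outside $\Codes_m^E$.  The identity for $\Gamma_T$ follows from the definition.
\end{proof}

\section{Doubly independent sets}\label{sec:decay}

For every $T\in\Codes_m^E$, fix an information set $I\supset E$, and let $K$ and $M$ be as in Lemma~\ref{lem:systematic}.  Call a set $J\subset I$ \emph{doubly independent} if there are disjoint sets $B_1,B_2\subset K$, both of cardinality $|J|$, such that the submatrices $M_{J,B_1}$ and $M_{J,B_2}$ are invertible.  The empty set is doubly independent.  Define the \emph{level} of $T$ by
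\begin{equation}\label{eq:level}
 r(T):=\max\{|J|:J\subset I\setminus E\text{ is doubly independent}\}.
\end{equation}
The level depends on $E$ and on the chosen information set, which we suppress from the notation.

The matrix $M$ acts as a unitary on $m$ copies of $H$.  The next estimate holds because this unitary, applied to a product of copies of $\psi$ and $\overline\psi$, entangles a doubly independent set with its complement.

\begin{proposition}\label{prop:decay}
Let $\psi$ be a unit vector and put $\rho:=\psi\psi^*$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $E=\varnothing$ and $T\in\Codes_m$, then
\[
 \bigl|\tr(\Gamma_T\rho^{\otimes m})\bigr|\le P(\psi)^{r(T)/4}.
\]
\item If $E=\{m,2m\}$ and $T\in\Codes_m^E$, then, for every operator $X$ on $H$,
\[
 \bigl|\tr\bigl(\Gamma_T(\rho^{\otimes(m-1)}\otimes X)\bigr)\bigr|
 \le P(\psi)^{r(T)/4}\|X\|_2.
\]
\end{enumerate}
\end{proposition}

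\begin{proof}
Put $r:=r(T)$, and choose $J\subset I\setminus E$ and $B_1,B_2\subset K$ that realize it.  Set $f_i:=\overline\psi$ for $i\le m$ and $f_i:=\psi$ for $i>m$.  Define
\[
 g(z_K):=\prod_{k\in K}f_k(z_k),
 \qquad
 G(z_I):=
 \begin{cases}
  \prod_{i\in I}f_i(z_i)&\text{in case (i)},\\[3pt]
  X(z_{2m},z_m)\prod_{i\in I\setminus E}f_i(z_i)&\text{in case (ii)},
 \end{cases}
\]
where $X(y,x):=\langle\delta_y,X\delta_x\rangle$.  In case (ii) we normalize $\|X\|_2=1$.  Then $g$ and $G$ are unit vectors.  Since $J\cap E=\varnothing$, we can write $G=G_1\otimes G_2$ with unit vectors $G_1\in\C^{V^J}$ and $G_2\in\C^{V^{I\setminus J}}$.

Let $U:\C^{V^K}\to\C^{V^I}$ be the unitary $(Uh)(x):=h(M^{-1}x)$.  By \eqref{eq:systematic}, the trace to be estimated equals
\[
 \sum_{z\in T_V}G(z_I)g(z_K)=\langle\overline G,Ug\rangle.
\]
Let $\tau$ be the partial trace of $(Ug)(Ug)^*$ over the factors in $I\setminus J$.  Then
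\begin{equation}\label{eq:schmidt}
 |\langle\overline G,Ug\rangle|^2
 \le\langle\overline{G_1},\tau\,\overline{G_1}\rangle
 \le\|\tau\|_2.
\end{equation}
It remains to show that $\|\tau\|_2^2\le P(\psi)^r$.

For $a,b\in V^I$, write $W_{a,b}:=\bigotimes_{i\in I}W_{a_i,b_i}$, and use the same notation on $V^K$.  Since
\[
 (U^*W_{a,b}Uh)(y)=\omega^{b\cdot My}\,h(y+M^{-1}a),
\]
we have $U^*W_{a,b}U=W_{a',b'}$ with $a':=M^{-1}a$ and $b':=M^{\mathsf T}b$.  Now let $a,b$ range over $V^J$, extended by zero to $I$.  Formula \eqref{eq:weyl-parseval} on $\C^{V^J}$ and the bound $|\chi_{f_k}|\le1$ give
\begin{align}
 \|\tau\|_2^2
 &=d^{-r}\sum_{a,b\in V^J}\ \prod_{k\in K}|\chi_{f_k}(a_k',b_k')|^2\notag\\
 &\le d^{-r}\sum_{a,b\in V^J}\
 \prod_{k\in B_1}|\chi_{f_k}(a_k',b_k')|^2
 \prod_{k\in B_2}|\chi_{f_k}(a_k',b_k')|^2.
 \label{eq:two-products}
\end{align}
The disjointness of $B_1$ and $B_2$ is used in the second line.  For $B\in\{B_1,B_2\}$, Lemma~\ref{lem:systematic} shows that
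\[
 a_B'=-D_B(M_{J,B})^{\mathsf T}D_J\,a,
 \qquad
 b_B'=(M_{J,B})^{\mathsf T}b.
\]
Thus $(a,b)\mapsto(a_B',b_B')$ is a bijection from $V^J\times V^J$ onto $V^B\times V^B$.  By \eqref{eq:purity} and \eqref{eq:purity-range},
\[
 \sum_{a,b\in V^J}\ \prod_{k\in B}|\chi_{f_k}(a_k',b_k')|^4=\bigl(dP(\psi)\bigr)^r.
\]
The Cauchy--Schwarz inequality in \eqref{eq:two-products} now gives $\|\tau\|_2^2\le P(\psi)^r$, and \eqref{eq:schmidt} finishes the proof.
\end{proof}

\begin{remark}[Relation with generalized stabilizer purities]\label{rem:purities}
For qubits, the quantities in part (i) are the generalized stabilizer purities of Bittel and Leone \cite{BittelLeone}.  They showed that the basis operators of the commutant become unitary after a partial transposition, which corresponds to Lemma~\ref{lem:systematic}, and that each nontrivial purity is at most $P(\psi)$.  Since there are $p^{\Theta(m^2)}$ codes, a bound that is uniform in $T$ controls moments of order $\sqrt{M_2(\psi)}$.  The exponent $r(T)$ is what permits the order $M_2(\psi)$.  Detecting magic through the purity of a marginal after a linear change of variables is the idea behind the convolution test of Bu, Gu and Jaffe \cite{BuGuJaffe}.
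\end{remark}

\section{Counting the codes of a given level}\label{sec:counting}

We first identify the codes for which Proposition~\ref{prop:decay} gives no decay.

\begin{lemma}\label{lem:level-zero}
If $T\in\Codes_m^E$ and $r(T)=0$, then $T$ is a permutation code.
\end{lemma}

\begin{proof}
Let $i\in I\setminus E$.  The $i$th row of $M$ is nonzero, and two nonzero entries would make $\{i\}$ doubly independent.  Hence it has exactly one, say in column $k(i)$.  This entry equals $1$ because $\mathbf1\in T$, and $i\mapsto k(i)$ is injective because $M$ is invertible.

Since $z_i=z_{k(i)}$ on $T$, the vector $\sigma_ie_i-\sigma_{k(i)}e_{k(i)}$ belongs to $T^\perp=T$.  The value of $q$ on it is $\sigma_i+\sigma_{k(i)}$.  As $2$ is nonzero modulo $4$ and modulo every odd prime, the two signs are opposite.  Therefore $e_i+e_{k(i)}\in T$.  If $E=\varnothing$, these $m$ vectors span $T$ and the proof is complete.

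Let $E=\{m,2m\}$.  Then $T$ is the direct sum of the $m-2$ lines just found and a two-dimensional subspace $T_0$ supported on the four unmatched coordinates.  These are $m$, $2m$, a positive coordinate $k$ and a negative coordinate $l$.  The space $T_0$ contains $e_m+e_{2m}+e_k+e_l$.  Its projection onto $\F_p^E$ is injective, since its vectors vanish on $I\setminus E$, and is therefore bijective.  Take $z\in T_0$ with $z_m=0$ and $z_{2m}=1$.  Orthogonality to $\mathbf1$ and the condition $q(z)=0$ give
\[
 z_k-z_l=1,\qquad z_k^2-z_l^2=1,
\]
where the second equation is read modulo $4$ if $p=2$.  For odd $p$ it follows that $z_k+z_l=1$, so $(z_k,z_l)=(1,0)$.  For $p=2$ the second equation alone gives the same conclusion.  Thus $e_{2m}+e_k$ and $e_m+e_l$ belong to $T$, and they complete the matching.
\end{proof}

At level $r$, the rows of $M$ outside $E$ have at most one nonzero entry each, up to a correction of rank $O(r)$.

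\begin{lemma}\label{lem:rows}
Let $T\in\Codes_m^E$, let $J,B_1,B_2$ realize the level $r(T)$, and put $B:=B_1\cup B_2$.  For every $i\in I\setminus(E\cup J)$, the $i$th row of $M$ is the sum of a linear combination of the rows indexed by $J$ and a vector with at most one nonzero entry outside $B$.
\end{lemma}

\begin{proof}
Since $M_{J,B_1}$ is invertible, we can subtract from the $i$th row a combination of the rows indexed by $J$ and obtain a vector $u$ that vanishes on $B_1$.  In the same way we obtain a vector $v$ that vanishes on $B_2$.  For $k\in K\setminus B$, row reduction shows that
\begin{align*}
 M_{J\cup\{i\},\,B_1\cup\{k\}}\text{ is invertible}&\iff u_k\ne0,\\
 M_{J\cup\{i\},\,B_2\cup\{k\}}\text{ is invertible}&\iff v_k\ne0.
\end{align*}
If $v$ vanishes outside $B$, it is the required vector.  Otherwise choose $l\notin B$ with $v_l\ne0$.  If $u_k\ne0$ for some $k\notin B\cup\{l\}$, then the sets $B_1\cup\{k\}$ and $B_2\cup\{l\}$ show that $J\cup\{i\}$ is doubly independent.  This contradicts \eqref{eq:level}.  Hence $u$ is supported on $B\cup\{l\}$.
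\end{proof}

\begin{proposition}\label{prop:count}
For every $r\ge1$,
\begin{equation}\label{eq:count}
 \bigl|\{T\in\Codes_m^E:r(T)=r\}\bigr|\le m!\,p^{13rm}.
\end{equation}
Consequently, if $\mathcal N_m^E$ denotes the set of codes in $\Codes_m^E$ that are not permutation codes, then
\begin{equation}\label{eq:generating}
 \sum_{T\in\mathcal N_m^E}\eta^{r(T)}\le2\,m!\,p^{13m}\eta
 \qquad\text{whenever }\ 0\le p^{13m}\eta\le\frac12.
\end{equation}
\end{proposition}

\begin{proof}
A code is determined by $I$ and $M$.  There are at most $4^m$ choices for $I$, and then at most $2^m$ for each of $J$ and $B$.  The rows indexed by $J\cup E$ can be chosen in at most $p^{(r+2)m}$ ways.  By Lemma~\ref{lem:rows}, each remaining row is specified by $r$ coefficients, by $2r$ entries on $B$, and by the position and value of at most one further entry.  This allows at most $mp^{3r+1}$ possibilities per row.  The number of codes of level $r$ is therefore at most
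\[
 16^m\,p^{(r+2)m}\,\bigl(mp^{3r+1}\bigr)^m=16^mm^mp^{(4r+3)m}.
\]
Since $m^m\le e^mm!$ and $16e\le2^6\le p^6$, this does not exceed $m!\,p^{(4r+9)m}\le m!\,p^{13rm}$.

By Lemma~\ref{lem:level-zero}, every code in $\mathcal N_m^E$ has level at least one.  Hence the sum in \eqref{eq:generating} is at most $m!\sum_{r\ge1}(p^{13m}\eta)^r$.
\end{proof}

\section{States of small stabilizer purity}\label{sec:uniform}

We begin with the general bound of Liu and Winter \cite[Theorem~2 and the remark following it]{LiuWinter}.  It will absorb the error terms.

\begin{lemma}\label{lem:hilbert-schmidt}
The function $\Rob$ is a norm on the Hermitian operators, and
\[
 \Rob(A)\le2d\,\|A\|_2,\qquad \Rob(\Id)\le d.
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:closed} and~\ref{lem:level-zero} with $m=2$ and $E=\{2,4\}$, the set $\Codes_2$ consists of the two permutation codes.  Thus \eqref{eq:gnw} gives, for Hermitian $X$,
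\[
 \E_s\langle s,Xs\rangle^2=\frac{(\tr X)^2+\|X\|_2^2}{d(d+1)},
\]
and so $\|X\|_2\le2d\max_s|\langle s,Xs\rangle|$.  In particular, the operators $ss^*$ span the Hermitian operators.  Hence $\Rob$ is the norm dual to $X\mapsto\max_s|\langle s,Xs\rangle|$, and the first estimate follows.  For the second, write $\Id=\sum_x\delta_x\delta_x^*$.
\end{proof}

\begin{proposition}\label{prop:tilt}
Let $t\ge1$ be an integer, and let $\psi$ be a unit vector with
\begin{equation}\label{eq:small-purity}
 P(\psi)^{1/4}\le p^{-14(t+1)}.
\end{equation}
Then there are a real number $\kappa$ and a Hermitian operator $\Delta$ such that
\begin{equation}\label{eq:tilt}
 \frac{Z_{t+1}}{t!}\,\E_s\,|\langle s,\psi\rangle|^{2t}\,ss^*
 =\kappa\,\Id+t\,\psi\psi^*+\Delta,
 \qquad
 0\le\kappa\le2,\quad\|\Delta\|_2\le1.
\end{equation}
Consequently,
\begin{equation}\label{eq:uniform-robustness}
 \Rob(\psi\psi^*)\le\frac{8d}{t}.
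\end{equation}
\end{proposition}

\begin{proof}
Put $m:=t+1$, $E:=\{m,2m\}$, $\rho:=\psi\psi^*$ and $\eta:=P(\psi)^{1/4}$.  By \eqref{eq:small-purity},
\begin{equation}\label{eq:theta}
 p^{13m}\eta\le2^{-m}\le\frac1{2m}.
\end{equation}
For $T\in\Codes_m$, define an operator $A_T$ on $H$ by
\[
 \tr(A_TX)=\tr\bigl(\Gamma_T(\rho^{\otimes t}\otimes X)\bigr)
 \qquad\text{for all }X.
\]
By \eqref{eq:gnw}, the left-hand side of \eqref{eq:tilt} is $(t!)^{-1}\sum_TA_T$.  We divide the codes into three classes.

By Lemma~\ref{lem:closed}, the codes outside $\Codes_m^E$ contribute $\kappa\,\Id$, where
\[
 \kappa:=\frac1{t!}\sum_{T'\in\Codes_t}\tr(\Gamma_{T'}\rho^{\otimes t})
 =\frac{Z_t}{t!}\,\E_s|\langle s,\psi\rangle|^{2t}\ge0.
\]
Each permutation code adds $1$ to the sum over $T'$.  Proposition~\ref{prop:decay}(i) and \eqref{eq:generating}, applied in order $t$ with the empty set in place of $E$, give $|\kappa-1|\le2p^{13t}\eta\le1$.

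The permutation codes in $\Codes_m^E$ are those that do not match $m$ with $2m$.  There are $m!-t!=t\cdot t!$ of them, and each has $A_T=\rho$.  They contribute $t\rho$.

The remaining codes contribute $\Delta:=(t!)^{-1}\sum_{T\in\mathcal N_m^E}A_T$.  This operator is Hermitian because the other terms of \eqref{eq:tilt} are.  Proposition~\ref{prop:decay}(ii) says that $\|A_T\|_2\le\eta^{r(T)}$.  Hence \eqref{eq:generating} and \eqref{eq:theta} yield
\[
 \|\Delta\|_2\le2m\,p^{13m}\eta\le1.
\]
This proves \eqref{eq:tilt}.

The left-hand side of \eqref{eq:tilt} is a nonnegative combination of the operators $ss^*$.  Its robustness is therefore at most its trace, which is
\[
 \kappa d+t+\tr\Delta\le2d+t+\sqrt d.
\]
By the triangle inequality and Lemma~\ref{lem:hilbert-schmidt},
\[
 t\,\Rob(\rho)\le\bigl(2d+t+\sqrt d\,\bigr)+\kappa\,\Rob(\Id)+\Rob(\Delta)\le7d+t.
\]
Finally, \eqref{eq:purity-range} and \eqref{eq:small-purity} imply $t\le p^{56(t+1)}\le d$, and \eqref{eq:uniform-robustness} follows.
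\end{proof}

\section{Structured and uniform components}\label{sec:decomposition}

We shall use three kinds of Clifford unitaries: the Fourier transform, the permutations induced by invertible affine maps of $V$, and multiplication by $\omega^Q$ for a polynomial $Q:V\to\F_p$ of degree at most two.  In particular, every $\delta_x$ and every function $d^{-1/2}\omega^Q$ is a stabilizer state.

\subsection{Removing large overlaps}

A rank-two operator with a stabilizer state on one side costs about $\sqrt d$, much less than the general bound of Lemma~\ref{lem:hilbert-schmidt}.

\begin{lemma}\label{lem:cross}
For every stabilizer state $s$ and every $w\in H$,
\[
 \Rob(sw^*+ws^*)\le4p\sqrt d\,\|w\|_2.
\]
\end{lemma}

\begin{proof}
Since $\Rob$ is invariant under Clifford conjugation, we may take $s=\delta_0$.  Then the operator is $\sum_{y\in V}A_y$, where
\[
 A_y:=\overline{w(y)}\,\delta_0\delta_y^*+w(y)\,\delta_y\delta_0^*.
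\]
Clearly $\Rob(A_0)\le2|w(0)|$.  If $y\ne0$, an invertible linear map sends $y$ to $(1,0,\ldots,0)$.  It carries $A_y$ to $A\otimes\delta_0\delta_0^*$, where $A$ acts on the first qudit and $\|A\|_2=\sqrt2\,|w(y)|$.  A one-qudit stabilizer state tensored with $\delta_0$ is a stabilizer state.  Hence Lemma~\ref{lem:hilbert-schmidt} with $n=1$ gives $\Rob(A_y)\le4p|w(y)|$.  Sum over $y$ and use $\sum_y|w(y)|\le\sqrt d\,\|w\|_2$.
\end{proof}

The next lemma is the usual energy-decrement argument; see \cite{GowersDecompositions} for decompositions of this kind.

\begin{lemma}\label{lem:greedy}
Let $\psi$ be a unit vector and let $\lambda>0$.  There is $v\in H$ such that
\[
 \|v\|_2\le1,\qquad
 \max_{s\in\Stab}|\langle s,v\rangle|\le\lambda,\qquad
 \Rob(\psi\psi^*-vv^*)\le\frac{4p\sqrt d}{\lambda}.
\]
\end{lemma}

\begin{proof}
Start with $v_0:=\psi$.  As long as there is $s_j\in\Stab$ for which $c_j:=\langle s_j,v_j\rangle$ has modulus greater than $\lambda$, put $v_{j+1}:=v_j-c_js_j$.  Then $\|v_{j+1}\|_2^2=\|v_j\|_2^2-|c_j|^2$.  The process therefore stops at a vector $v$ with the first two properties, and
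\[
 \sum_j|c_j|\le\frac1\lambda\sum_j|c_j|^2\le\frac1\lambda.
\]
Set $u:=\psi-v=\sum_jc_js_j$ and $w:=(\psi+v)/2$, so that $\|w\|_2\le1$.  Then
\[
 \psi\psi^*-vv^*=uw^*+wu^*
 =\sum_j\bigl(s_j(\overline{c_j}w)^*+(\overline{c_j}w)s_j^*\bigr),
\]
and Lemma~\ref{lem:cross} applies to each summand.
\end{proof}

\subsection{From small fidelity to small purity}

For $f:V\to\C$, write $\partial_hf(x):=f(x+h)\overline{f(x)}$.  The Gowers $U^3$ norm is given by
\[
 \|f\|_{U^3}^8:=\E_{x,h_1,h_2,h_3\in V}\,\partial_{h_1}\partial_{h_2}\partial_{h_3}f(x).
\]
We need the polynomial inverse theorem of Gowers, Green, Manners and Tao, proved in \cite{GGMT1} for $p=2$ and in \cite[Corollary~1.2]{GGMT2} for odd $p$.

\begin{theorem}\label{thm:inverse}
There is an absolute constant $C_1\ge1$ with the following property.  Put $L:=C_1p^3$.  If $|f|\le1$ on $V$ and $\|f\|_{U^3}\ge\eta$, where $0<\eta\le1/2$, then some polynomial $Q:V\to\F_p$ of degree at most two satisfies
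\[
 \bigl|\E_{x\in V}f(x)\omega^{-Q(x)}\bigr|\ge\eta^L.
\]
\end{theorem}

The connection between this theorem, Weyl expectations and stabilizer fidelity is familiar from tolerant stabilizer testing; see \cite{ArunachalamDutt,BaoEtAl}.  Only the following weak form is required here.

\begin{lemma}\label{lem:weak-inverse}
Every unit vector $\varphi\in H$ satisfies
\[
 P(\varphi)^{1/4}\le4\,d^{1-1/L}F(\varphi).
\]
\end{lemma}

\begin{proof}
We have $\chi_\varphi(a,b)=\sum_x\partial_a\varphi(x)\,\omega^{b\cdot x}$.  Expanding the fourth power and summing over $b$ gives
\[
 P(\varphi)=\sum_{x,a,h_2,h_3\in V}\partial_a\partial_{h_2}\partial_{h_3}\varphi(x)
 =d^4\|\varphi\|_{U^3}^8.
\]
Put $f:=F(\varphi)^{-1/2}\varphi$.  Testing $\varphi$ against the stabilizer states $\delta_x$ and $d^{-1/2}\omega^Q$ shows that
\[
 |f|\le1,\qquad
 \bigl|\E_xf(x)\omega^{-Q(x)}\bigr|\le d^{-1/2}
\]
for every $Q$ of degree at most two.  Theorem~\ref{thm:inverse} with $\eta=\|f\|_{U^3}/2$ then yields $\|f\|_{U^3}\le2d^{-1/(2L)}$.  Therefore
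\[
 P(\varphi)^{1/4}=d\,F(\varphi)\,\|f\|_{U^3}^2\le4\,d^{1-1/L}F(\varphi).
 \qedhere
\]
\end{proof}

\section{Proof of the upper bound in Theorem~A}\label{sec:upper}

\begin{proposition}\label{prop:upper}
With $L$ as in Theorem~\ref{thm:inverse},
\[
 \Rob_n\le800L\,\frac dn.
\]
\end{proposition}

\begin{proof}
By convexity it is enough to bound $\Rob(\psi\psi^*)$ for a unit vector $\psi$.  Put $\gamma:=1/(4L)$, so that the desired bound is $200d/(\gamma n)$.  If $\gamma n\le100$, it follows from Lemma~\ref{lem:hilbert-schmidt}.  Assume from now on that $\gamma n>100$.  Then
\begin{equation}\label{eq:negligible}
 p\,d^{-\gamma}=p^{1-\gamma n}\le2^{1-\gamma n}\le\frac1{\gamma n}.
\end{equation}

Apply Lemma~\ref{lem:greedy} with $\lambda:=d^{\gamma-1/2}$.  The resulting vector $v$ satisfies
\begin{equation}\label{eq:structured-cost}
 \Rob(\psi\psi^*-vv^*)\le4p\,d^{1-\gamma}\le\frac{4d}{\gamma n}.
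\end{equation}
If $\|v\|_2^2\le d^{-\gamma}$, then Lemma~\ref{lem:hilbert-schmidt} and \eqref{eq:negligible} give $\Rob(vv^*)\le2d^{1-\gamma}\le d/(\gamma n)$, and we are done.

Otherwise, the unit vector $\varphi:=v/\|v\|_2$ has
\[
 F(\varphi)\le\lambda^2d^\gamma=d^{3\gamma-1}.
\]
Since $1/L=4\gamma$, Lemma~\ref{lem:weak-inverse} gives
\[
 P(\varphi)^{1/4}\le4d^{-\gamma}\le p^{2-\gamma n}.
\]
Thus $\varphi$ satisfies \eqref{eq:small-purity} with
\[
 t:=\left\lfloor\frac{\gamma n-2}{14}\right\rfloor-1
 \ge\frac{\gamma n-30}{14}\ge\frac{\gamma n}{20}.
\]
By Proposition~\ref{prop:tilt},
\[
 \Rob(vv^*)\le\Rob(\varphi\varphi^*)\le\frac{160d}{\gamma n}.
\]
Adding \eqref{eq:structured-cost} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three inequalities in \eqref{eq:main} are Proposition~\ref{prop:lower}, Lemma~\ref{lem:duality} and Proposition~\ref{prop:upper}, with $C_0:=800C_1$.  Lemma~\ref{lem:duality} also gives \eqref{eq:main-fidelity}.  For fixed $p$, the logarithmic form of \eqref{eq:main} is
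\[
 n-2\log_pn-O(1)\le\log_p\Xi_n\le\log_p\Rob_n\le n-\log_pn+O(1),
\]
and this contains \eqref{eq:main-log}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Write $\psi=\sum_sc_ss$ with $\sum_s|c_s|=\xi(\psi)^{1/2}$.  Choose $s$ with probability $|c_s|/\xi(\psi)^{1/2}$ and set $Y:=\xi(\psi)^{1/2}(c_s/|c_s|)s$.  Then $\E Y=\psi$ and $\|Y\|_2^2=\xi(\psi)$.  For independent copies $Y_1,\ldots,Y_N$,
\[
 \E\Bigl\|\psi-\frac1N\sum_{j=1}^NY_j\Bigr\|_2^2\le\frac{\xi(\psi)}N.
\]
By Theorem~\ref{thm:main}, this is at most $\varepsilon^2$ for the stated number of terms.
\end{proof}

\begin{remark}[The range of the moment expansion]\label{rem:range}
To match the lower bound in \eqref{eq:main} by this argument, one would need moments of order $n^2$.  The permutation codes do not dominate at that order, for any state.  Indeed, $\E_s|\langle s,\psi\rangle|^{2m}\ge d^{-m}$ by Jensen's inequality.  Hence, for $m\ge n+2$,
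\[
 \sum_{T\in\Codes_m}\tr\bigl(\Gamma_T(\psi\psi^*)^{\otimes m}\bigr)
 \ge\frac{Z_m}{d^m}\ge p^{(m-n-1)(m-n-2)/2}.
\]
If $m\ge2n$ and $n$ is large, this is far greater than the contribution $m!$ of the permutation codes.  A further gain would therefore have to treat other codes as main terms.
\end{remark}

\section{Proof of Theorem~B}\label{sec:design}

Averaging over Clifford conjugations is the orthogonal projection onto the commutant in Theorem~\ref{thm:gnw}(ii).  The operators $\Gamma_T$ are nearly orthogonal when $n$ is large compared with the order, a fact already used in \cite{HaferkampEtAl}.  We need it in the following form.

\begin{lemma}\label{lem:gram}
Suppose that $n\ge k-1$ and $Z_k<2d^k$.  For every unit vector $\psi$,
\[
 \|\Phi_k(\psi)\|_2^2
 \le\frac1{2d^k-Z_k}\sum_{T\in\Codes_k}\bigl|\tr\bigl(\Gamma_T(\psi\psi^*)^{\otimes k}\bigr)\bigr|^2.
\]
\end{lemma}

\begin{proof}
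The Gram matrix $\mathcal G$ of the operators $\Gamma_T$ has entries
\[
 \mathcal G_{T,T'}=\tr(\Gamma_T^*\Gamma_{T'})=d^{\dim(T\cap T')}.
\]
They are positive, and the diagonal entries equal $d^k$.  Since $\Gamma_T$ commutes with every $C^{\otimes k}$, each stabilizer state $s$ satisfies
\[
 \langle s^{\otimes k},\Gamma_Ts^{\otimes k}\rangle
 =\langle\delta_0^{\otimes k},\Gamma_T\delta_0^{\otimes k}\rangle=1.
\]
Pairing \eqref{eq:gnw} with $\Gamma_T$ now shows that every row of $\mathcal G$ has sum $Z_k$.  By Gershgorin's theorem, the eigenvalues of $\mathcal G$ are at least $2d^k-Z_k$.

Let $\alpha_T:=\tr(\Gamma_T^*(\psi\psi^*)^{\otimes k})$.  The projection of $(\psi\psi^*)^{\otimes k}$ onto the span of the $\Gamma_T$ is $\Phi_k(\psi)$, and its squared norm is $\langle\alpha,\mathcal G^{-1}\alpha\rangle$.  The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
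Put $\theta:=p^{13k}P(\psi)^{1/2}$.  We show that the left-hand side of \eqref{eq:design} is at most $4\sqrt\theta$, which is enough.  Since it never exceeds $2$, we may assume $\theta\le1/4$.  By \eqref{eq:purity-range}, $p^{26k}/d\le\theta^2$.  In particular, $n\ge k$ and
\[
 x:=\frac{p^k}{d}\le\frac\theta4\le\frac1{16}.
\]
Let $N:=\binom{d+k-1}{k}$ be the dimension of the symmetric subspace of $H^{\otimes k}$.  Then
\[
 \frac{Z_k}{d^k}=\prod_{j=0}^{k-2}\Bigl(1+\frac{p^j}d\Bigr)\le e^x,
 \qquad
 \frac{k!\,N}{d^k}=\prod_{j=0}^{k-1}\Bigl(1+\frac jd\Bigr)\le e^x.
\]
Proposition~\ref{prop:decay}(i) and \eqref{eq:generating}, with $E=\varnothing$ and $\eta=P(\psi)^{1/2}$, give
\[
 \sum_{T\in\Codes_k}\bigl|\tr\bigl(\Gamma_T(\psi\psi^*)^{\otimes k}\bigr)\bigr|^2\le k!\,(1+2\theta).
\]
By Lemma~\ref{lem:gram},
\[
 N\,\|\Phi_k(\psi)\|_2^2
 \le(1+2\theta)\frac{e^x}{2-e^x}
 \le(1+2\theta)(1+3x)\le1+4\theta.
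\]
The operator $\Phi_k^{\mathrm{Haar}}$ is $1/N$ times the projection onto the symmetric subspace.  The operator $\Phi_k(\psi)$ has trace one and is supported on that subspace.  Hence, by the Cauchy--Schwarz inequality,
\[
 \bigl\|\Phi_k(\psi)-\Phi_k^{\mathrm{Haar}}\bigr\|_1^2
 \le N\,\bigl\|\Phi_k(\psi)-\Phi_k^{\mathrm{Haar}}\bigr\|_2^2
 =N\,\|\Phi_k(\psi)\|_2^2-1\le4\theta.
\]
This proves \eqref{eq:design}.  The last assertion follows from $P(\psi)=p^{-M_2(\psi)}$.
\end{proof}

\end{document}
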